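\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ser}{Ser}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}_\hbar}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SY}{\mathcal{S}}
\newcommand{\DY}{\widehat{\mathcal{DY}}(A)}
\newcommand{\VA}{\mathcal{V}_A(\ell)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}

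\begin{document}

\title[Vertex operators for double Yangians]
{Vertex operators for double Yangians\\ from the Drinfeld currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\DY$ be the centrally extended double Yangian of a symmetrizable generalized
Cartan matrix $A$. Kong and Li proved that its universal vacuum module $\VA$ is an
$\hbar$-adic weak quantum vertex algebra whose modules are exactly the restricted
$\DY$-modules of level $\ell$. We give a short proof, for all $A$ and all $\ell\in\C$,
based on a closed formula for the vertex operators. It needs no construction theorem
for quantum vertex algebras and no analysis of the Serre relations.
Separately, we give a short proof of their field presentation of $\DY$.
\end{abstract}
\maketitle

\section{Introduction}

The vacuum module of level $\ell$ for an affine Lie algebra is a vertex algebra, and the
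modules for this vertex algebra are the restricted modules of level $\ell$. A basic problem
about quantum vertex algebras is to obtain the same statement for double Yangians.

Etingof and Kazhdan \cite{EK} defined quantum vertex operator algebras and built examples from
the $R$-matrix presentation of the double Yangian of type $A$. The other classical types were
treated in \cite{BJK}. Li developed the theory of weak quantum vertex algebras \cite{L1} and
its $\hbar$-adic form \cite{L2}. When he applied it in \cite{L2} to the Drinfeld currents for
$\mathfrak{sl}_2$, he met an obstacle. Because the Cartan field is split into two currents, the
space of fields generated by the currents becomes a module only for a cover of the double Yangian.

Kong and Li \cite{KL} solved the problem for the algebra $\DY$ of an arbitrary symmetrizable
generalized Cartan matrix. They gave a presentation of $\DY$ by new fields, made the universal
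vacuum module $\VA$ into an $\hbar$-adic weak quantum vertex algebra, and identified
$\VA$-modules with restricted $\DY$-modules of level $\ell$
\cite[Theorems 5.6, 5.13, 5.15]{KL}. Their proof converts the Serre relation into the vanishing of
an iterated zeroth product by a long combinatorial computation, and it establishes an iterate
formula for exponentials. It then builds an auxiliary quantum vertex algebra with the construction
theorems of \cite{L2} and passes to a quotient. Kong \cite{Ko} has since identified the result with
a member of a family of $\hbar$-adic quantum vertex algebras obtained by vertex bialgebra deformations.

Here we reprove these three theorems of Kong and Li, in the same generality, by a shorter route
(Theorems \ref{thm:presentation}, \ref{thm:algebra} and \ref{thm:modules}).

The idea is to keep the Drinfeld currents and to remove Li's obstacle directly. Let $W$ be a
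restricted module. The currents act on a space of fields on $W$ by Li's operation $Y_{\mathcal E}$.
This action inherits all the defining relations at once, Serre relations included, because they are
translation invariant. Its one defect is that the Cartan current $K_i^+(z)$ acquires nonnegative
powers of $z$. Now \emph{right} multiplication by $K_i^+(x+z)^{-1}$ commutes with the action.
Multiplying three of the four currents by this operator preserves the relations and removes the
defect. The universal property of the vacuum module then gives all vertex operators:
\begin{equation}\label{eq:intro}
Y_W\big(a_1(z_1)\cdots a_n(z_n)\vac,x\big)
=a_1(x+z_1)\cdots a_n(x+z_n)\prod_{s=1}^nL_{a_s}(x+z_s)^{-1}.
\end{equation}
Here the $a_s$ are currents, each $L_{a_s}$ is $1$ or some $K_i^+$, and the formula is read after
clearing poles. The axioms follow by multiplying two such expressions, as for lattice vertex
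operators \cite{FLM}. Formula \eqref{eq:intro} is a Drinfeld-current analogue of the formula
in \cite{EK}, which is built from the quantum currents of \cite{RS}. The only result about quantum
vertex algebras that we quote is the $\SY$-Jacobi identity for modules. It enters only when we pass
from $\VA$-modules back to $\DY$-modules.

This argument does not use the field presentation. To prove the presentation as well, one has to
compare two Serre relations. The link between Serre relations, delta function identities and vanishing
conditions goes back to Enriquez \cite{E}; see also \cite{DJ,CJKT}, and \cite{KL,LPR} for double
Yangians. We obtain the comparison from a short computation with two elements satisfying
$[\alpha_1,\alpha]=2\epsilon\alpha^2$, which takes the place of \cite[Lemmas 4.6--4.12]{KL}.

Section \ref{sec:prelim} fixes conventions and recalls the definitions. Section \ref{sec:tech}
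contains the results on translation-invariant relations and on the Serre relation. The theorems are
proved in Section \ref{sec:DY}. A reader interested only in $\VA$ and its modules may skip
Subsection \ref{sub:serre} and Theorem \ref{thm:presentation}.

Our formal calculus is that of \cite{FLM}. Thus a sum or difference of two variables is expanded in
nonnegative powers of the second, and everything is expanded in nonnegative powers of $\hbar$.
We put $\delta(z,y)=\sum_{n\in\Z}y^nz^{-n-1}$ and $\N=\{0,1,2,\dots\}$.

\section{$\hbar$-adic weak quantum vertex algebras and modules}\label{sec:prelim}

This section collects the background that is used later.

\subsection{Fields on topologically free modules}
Linear means $\C[[\hbar]]$-linear, and the topology is the $\hbar$-adic one. A module is
\emph{topologically free} if it is torsion-free, separated and complete (see \cite{Ka}). As in
\cite{KL}, a submodule $U\subset W$ is called \emph{strong} if it is closed and $\hbar w\in U$ implies
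$w\in U$. Let $U$ be strong. If $W$ is complete, then $W/U$ is topologically free. If $W$ is
topologically free, then so is $U$, and $U\cap\hbar^NW=\hbar^NU$ for all $N$.
From now on $W$ is topologically free.

\begin{convention}
A condition on the support of a series, such as $F\in W((z))$, $F\in W[z^{-1}]$ or ``$F$ is a
polynomial'', is meant modulo $\hbar^N$ for every $N$. A statement holds \emph{for large $k$} if,
for every $N$, it holds modulo $\hbar^N$ as soon as $k$ exceeds a bound depending on $N$.
\end{convention}

A \emph{field} in $z=(z_1,\dots,z_n)$ is a series $F(z)$ over $\End W$ with
$F(z)w\in W((z_1,\dots,z_n))$ for all $w\in W$. The fields in one variable $x$ form a topologically
free module $\E(W)$. We write $x+z=(x+z_1,\dots,x+z_n)$ and $z+x=(z_1+x,\dots,z_n+x)$. For a field
$F$ we have $F(x+z)\in\E(W)[[z]]$, whereas $F(z+x)$ is a power series in $x$. The two substitutions
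agree on series without negative powers of the $z_s$.

Set $\RR=\C[x,x^{-1}][[\hbar]]$. We write $F(x_1,x_2)\sim F'(x_1,x_2)$ if $(x_1-x_2)^k(F-F')=0$
for large $k$. For example, $\rho(x_1-x_2)\sim\rho(-x_2+x_1)$ for $\rho\in\RR$.

\subsection{Algebras and modules}
The following definitions are from \cite{L2}.

\begin{de}
Let $V$ be topologically free, with a vector $\vac$ and a linear map $Y(\cdot,x):V\to\E(V)$.
A \emph{$V$-module} is a topologically free $W$ with a linear map $Y_W(\cdot,x):V\to\E(W)$ such
that $Y_W(\vac,x)=1_W$ and \emph{weak associativity} holds: for $u,v\in V$, $w\in W$ and large $l$,
\begin{equation}\label{eq:WA}
(x_0+x_2)^lY_W(u,x_0+x_2)Y_W(v,x_2)w=(x_0+x_2)^lY_W(Y(u,x_0)v,x_2)w.
\end{equation}
We call $V$ an \emph{$\hbar$-adic weak quantum vertex algebra} if $(V,Y)$ is a $V$-module,
$Y(v,x)\vac\in v+xV[[x]]$ for all $v$, and \emph{$\SY$-locality} holds: for $u,v\in V$ there is
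$\sum_jv^{(j)}\otimes u^{(j)}\otimes f_j\in V\widehat\otimes V\widehat\otimes\C((x))[[\hbar]]$ with
\begin{equation}\label{eq:Sloc}
Y(u,x_1)Y(v,x_2)\sim\sum_jf_j(x_2-x_1)Y(v^{(j)},x_2)Y(u^{(j)},x_1).
\end{equation}
\end{de}

The next statement is the $\SY$-Jacobi identity. It holds on $V$ by \cite[Remark 2.16]{L2}, and
\cite[Proposition 2.25]{L2} carries each coefficient in $z$ over to modules.

\begin{prop}\label{prop:jacobi}
Let $W$ be a module for an $\hbar$-adic weak quantum vertex algebra $V$. Assume \eqref{eq:Sloc}, and
put $B(y,x)=\sum_jf_j(x-y)Y_W(v^{(j)},x)Y_W(u^{(j)},y)$. Then
\[
\delta(z,y-x)Y_W(u,y)Y_W(v,x)-\delta(z,-x+y)B(y,x)=\delta(y,x+z)Y_W(Y(u,z)v,x).
\]
\end{prop}

Let $B_-$ be the part of $B$ with negative powers of $y$. Taking $\Res_y$ gives
\begin{equation}\label{eq:iterate}
Y_W(Y(u,z)v,x)=Y_W(u,z+x)Y_W(v,x)-B_-(z+x,x)+B_-(x+z,x).
\end{equation}

\section{Translation-invariant relations and the Serre relation}\label{sec:tech}

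We first show that the action of fields on fields preserves translation-invariant relations.
We then prove a symmetry of the Serre relation, needed only for the field presentation.

\subsection{Translation-invariant relations}

\begin{de}
A family $\B$ of series in $(\End W)[[z,z^{-1}]]$ is an \emph{exchange family} if there are monic
quadratic polynomials $p_{ab}(x)$ over $\C[\hbar]$, congruent to $x^2$ modulo $\hbar$, such that
\begin{equation}\label{eq:exchange}
p_{ab}(z-y)\,a(z)b(y)=p_{ba}(y-z)\,b(y)a(z)\qquad(a,b\in\B).
\end{equation}
\end{de}

The first part of the next lemma is the argument of \cite[Appendix]{KL}.

\begin{lem}\label{lem:propagate}
Let $a,b$ belong to an exchange family. Let $w\in W$ satisfy $a(z)w\in W((z))$ and
$b(y)w\in W((y))$, and let $w'$ be a coefficient of $b(y)w$. Then $a(z)w'\in W((z))$. If moreover
$a(z)w\in w+z^{-1}W[z^{-1}]$, then $a(z)w'\in w'+z^{-1}W[z^{-1}]$.
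\end{lem}

\begin{proof}
Let $F$ be the common value of the two sides of \eqref{eq:exchange} on $w$. The left side is
truncated below in $y$ and the right side in $z$, so $F\in W((z,y))$. We have
\[
a(z)b(y)w=p_{ab}(z-y)^{-1}F,\qquad p_{ab}(z-y)^{-1}\in z^{-2}+z^{-3}\C[z^{-1}][[y,\hbar]],
\]
which gives the first claim. In the second case $F$ equals $z^2b(y)w$ plus lower powers of $z$.
\end{proof}

For the rest of this subsection let $\B$ be an exchange family of fields. For a word
$\ba=a_1\cdots a_n$ in $\B$ put
\[
\ba(z)=a_1(z_1)\cdots a_n(z_n),\qquad p_\ba(z)=\prod_{s<t}p_{a_sa_t}(z_s-z_t),\qquad
\Phi_\ba(z)=p_\ba(z)\ba(z).
\]
By \eqref{eq:exchange}, $\Phi_\ba$ is unchanged when the pairs $(a_s,z_s)$ are permuted. Since any
factor can be moved to the right end, $\Phi_\ba$ is a field. For the same reason,
$\Phi_\ba(z)w\in W[[z]]$ if $a(y)w\in W[[y]]$ for all $a\in\B$.

Let $\M$ be the set of $\psi\in\E(W)$ such that, for every word $\ba$, the series
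\[
\Theta_\ba(z,x)=\prod_s(z_s-x)^k\cdot\Phi_\ba(z)\psi(x)
\]
is a field in $(z,x)$ for large $k$. This is a strong submodule of $\E(W)$ containing $1_W$.
For $a\in\B$ and $\psi\in\M$ define
\[
(\hat a(z)\psi)(x)=z^{-k}\,\Theta_a(x+z,x)\qquad\text{for large }k.
\]
Modulo $\hbar^N$ the right side is independent of large $k$, so this is well defined. It is the
operation $Y_{\mathcal E}$ of \cite{L1,L2}, and the next lemma is a version of the product formulas
found there. Write $\hat\ba(z)=\hat a_1(z_1)\cdots\hat a_n(z_n)$ and $\pi=\prod_{s}(x+z_s)$.

\begin{lem}\label{lem:hat}
Each $\hat a(z)$ is a field on $\M$. For $\psi\in\M$, $w\in W$ and large $k,l$,
\begin{align}
(\hat\ba(z)\psi)(x)&=(z_1\cdots z_n)^{-k}\,p_\ba(z)^{-1}\,\Theta_\ba(x+z,x),\label{eq:hat1}\\
\pi^l\,(\hat\ba(z)\psi)(x)w&=\pi^l\,\ba(z+x)\psi(x)w.\label{eq:hat2}
\end{align}
\end{lem}

\begin{proof}
For $b\in\B$ we have
$\Theta_{\ba b}(z,y,x)=\prod_s(z_s-x)^kp_{a_sb}(z_s-y)\cdot\Phi_\ba(z)\Theta_b(y,x)$.
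Replace $y$ by $x+y$ and divide:
\[
\Phi_\ba(z)\,(\hat b(y)\psi)(x)
=y^{-k}\prod_s(z_s-x)^{-k}p_{a_sb}\big((z_s-x)-y\big)^{-1}\cdot\Theta_{\ba b}(z,x+y,x).
\]
Modulo $\hbar^N$, each coefficient in $y$ on the right is a finite sum of fields in $(z,x)$
multiplied by Laurent monomials in the $z_s-x$. So the coefficients of $\hat b(y)\psi$ lie in $\M$,
and $\hat b$ is a field on $\M$. Apply \eqref{eq:hat1} for the word $\ba$ to these coefficients. It
says that $p_\ba(z)\hat\ba(z)\hat b(y)\psi$ arises from the right side above when $z_s-x$ is replaced
by $z_s$ in the scalar factor and $z$ by $x+z$ in $\Theta_{\ba b}$. This is \eqref{eq:hat1} for
$\ba b$, so \eqref{eq:hat1} follows by induction.

For large $l$, the series $\Xi(z,x)=(z_1\cdots z_n)^l\Theta_\ba(z,x)w$ has no negative powers of the
$z_s$. Hence $\Xi(x+z,x)=\Xi(z+x,x)$. Multiplying this by $(z_1\cdots z_n)^{-k}p_\ba(z)^{-1}$
gives \eqref{eq:hat2}.
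\end{proof}

\begin{de}
An \emph{invariant expression} $R(z_1,\dots,z_n)$ is a finite $\C[\hbar]$-linear combination of terms
\[
P(z)\,a_1(z_{\sigma(1)})\cdots a_n(z_{\sigma(n)})\qquad\text{and, if $n=2$,}\qquad
\delta(z_1,z_2+\lambda\hbar)\,a(z_2).
\]
Here $a_s,a\in\B$, $\sigma\in S_n$, $\lambda\in\C$, and $P$ is a polynomial in the differences
$z_s-z_t$. We write $\hat R$ for the same expression in the fields $\hat a$.
\end{de}

\begin{prop}\label{prop:transfer}
If an invariant expression $R$ vanishes on $W$, then $\hat R$ vanishes on $\M$.
\end{prop}

\begin{proof}
The scalar factors in $R$ are unchanged by $z\mapsto z+x$. So for large $l$, \eqref{eq:hat2} gives
\[
\pi^l(\hat R(z)\psi)(x)w=\pi^lR(z+x)\psi(x)w=0.
\]
Work modulo $\hbar^N$. By \eqref{eq:hat1}, the total degree in $z$ of $(\hat R(z)\psi)(x)w$ is bounded
below. If this series were nonzero, its component of lowest degree would be killed by $x^{nl}$,
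which is impossible.
\end{proof}

\subsection{The Serre relation}\label{sub:serre}
Fix $\nu\in\N$ and $\epsilon\in\C\hbar$, and let $m=\nu+1$. We consider the relations
\begin{equation}\label{eq:quad}
\begin{aligned}
(z-y-2\epsilon)\,a(z)a(y)&=(z-y+2\epsilon)\,a(y)a(z),\\
(z-y+\nu\epsilon)\,a(z)b(y)&=(z-y-\nu\epsilon)\,b(y)a(z),
\end{aligned}
\end{equation}
and the series
\[
\Ser_m(a,b)=\sum_{\sigma\in S_m}\big[a(z_{\sigma(1)}),\big[\cdots[a(z_{\sigma(m)}),b(y)]\cdots\big]\big].
\]
Put $y_j=y+(2j-\nu)\epsilon$ for $0\le j\le\nu$. Changing the sign of $\epsilon$ permutes the $y_j$.

\begin{lem}\label{lem:wheel}
Let $a(z),b(z)$ be series over an associative $\C[\hbar]$-algebra that satisfy \eqref{eq:quad}.
For every symmetric polynomial $P$ in $m$ variables,
\[
P(z_1,\dots,z_m)\Ser_m(a,b)=P(y_0,\dots,y_\nu)\Ser_m(a,b).
\]
\end{lem}

\begin{proof}
It suffices to treat $P=\prod_s(z_s-\zeta)$ for $\zeta\in\C$. Both sides are symmetric in $z$, so by
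polarization it suffices to compare them after applying $\Res_{z_1,\dots,z_m}\prod_s\varphi(z_s)$, for
$\varphi\in\C[z,z^{-1}]$. Put
\[
\alpha=\Res_z\varphi(z)a(z),\qquad \alpha_1=\Res_z(z-\zeta)\varphi(z)a(z),\qquad
b=b(y),\qquad\lambda_j=y_j-\zeta.
\]
We must show that $(\ad\alpha_1)^mb=\lambda_0\cdots\lambda_\nu(\ad\alpha)^mb$. Relations
\eqref{eq:quad} give $[\alpha_1,\alpha]=2\epsilon\alpha^2$ and
$[\alpha_1,b]=\lambda_0\alpha b-\lambda_\nu b\alpha$. Hence, for $j+k\le\nu$,
\[
[\alpha_1,\alpha^jb\,\alpha^k]=\lambda_j\,\alpha^{j+1}b\,\alpha^k-\lambda_{\nu-k}\,\alpha^jb\,\alpha^{k+1}.
\]
If $j+k=m$, each of the $\binom mk$ ways of reaching $\alpha^jb\,\alpha^k$ from $b$ therefore has weight
$(-1)^k(\lambda_0\cdots\lambda_{j-1})(\lambda_\nu\cdots\lambda_{\nu-k+1})$. As $\nu-k+1=j$, this
weight is $(-1)^k\lambda_0\cdots\lambda_\nu$.
\end{proof}

Define units of $\RR$ by
\[
\omega_{aa}(x)=\frac{x}{x-2\epsilon},\qquad
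\omega_{ab}(x)=-\omega_{ba}(x)=\frac1{x+\nu\epsilon},\qquad\omega_{bb}(x)=1.
\]
On the free $\C[\hbar]$-algebra generated by the coefficients of $a$ and $b$, define a functional by
\[
\langle c_1(x_1)\cdots c_n(x_n)\rangle=\prod_{s<t}\omega_{c_sc_t}(x_s-x_t)\qquad(c_s\in\{a,b\}),
\]
and let $D_\epsilon=\langle\Ser_m(a,b)\rangle$. This is a scalar series in $z_1,\dots,z_m,y$.

\begin{prop}\label{prop:serre}
We have $D_\epsilon=D_{-\epsilon}$. If $a,b$ are fields on $W$ satisfying \eqref{eq:quad}, then
\[
\mathcal N_\epsilon(a,b)=\langle a(z_1)\cdots a(z_m)b(y)\rangle^{-1}\,a(z_1)\cdots a(z_m)b(y)
\]
is a field, and $\Ser_m(a,b)=D_\epsilon\,\mathcal N_\epsilon(a,b)$.
\end{prop}

\begin{proof}
The functional sends both sides of the first relation \eqref{eq:quad} to $z-y$, and both sides of the
second to $1$. Further letters on the left or right contribute the same factors to both sides. So it
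kills the ideal generated by \eqref{eq:quad}, and $D_\epsilon$ satisfies the identity of Lemma
\ref{lem:wheel}. Hence so does $\Delta=D_\epsilon-D_{-\epsilon}$.

Write $\Res$ for $\Res_{z_1,\dots,z_m}$. As $D_\epsilon$ is translation invariant, $\Res D_\epsilon$
does not depend on $y$. It is homogeneous of degree $0$ in $(y,\epsilon)$, so it does not depend on
$\epsilon$ either. Thus $\Res\Delta=0$. For a symmetric polynomial $P$ and $l\in\N$ we get
\[
(y_0\cdots y_\nu)^l\Res\big(P(z)(z_1\cdots z_m)^{-l}\Delta\big)=P(y_0,\dots,y_\nu)\Res\Delta=0.
\]
The $y_j$ are invertible in $\C[y,y^{-1}][[\hbar]]$ and $\Delta$ is symmetric in $z$, so $\Delta=0$.

Now let $a,b$ be fields. As in \cite[Lemma 4.5]{KL}, $(z-y-2\epsilon)a(z)a(y)$ is a skew-symmetric
field, hence is $z-y$ times a symmetric field. The latter is $\omega_{aa}(z-y)^{-1}a(z)a(y)$. Also
$\omega_{ab}(z-y)^{-1}a(z)b(y)=\omega_{ba}(y-z)^{-1}b(y)a(z)$. By adjacent transpositions,
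$\langle\Pi\rangle^{-1}\Pi=\mathcal N_\epsilon(a,b)$ for the product $\Pi$ of
$a(z_1),\dots,a(z_m),b(y)$ in any order. Both claims follow.
\end{proof}

\section{Double Yangians and their vertex operators}\label{sec:DY}

We now recall the algebra $\DY$ and prove its field presentation. We then construct $\VA$ with its
vertex operators and determine its modules.

\subsection{The double Yangian and its field presentation}
Let $A=[a_{ij}]_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with relatively prime
positive integers $r_i$ such that $r_ia_{ij}=r_ja_{ji}$. Put $d_{ij}=r_ia_{ij}\hbar$ and
$g_{ij}(x)=(x+d_{ij})/(x-d_{ij})\in\RR$.

\begin{de}
The $\hbar$-adically complete algebra $\DY$ is topologically generated by a central element $\kappa$ and
elements $H_{i,n}$, $X_{i,n}^\pm$ $(i\in I,\ n\in\Z)$. Put $c=c_+=\kappa\hbar$, $c_-=0$, and
\begin{gather*}
H_i^+(z)=1+2\hbar\sum_{n\ge0}H_{i,n}z^{-n-1},\qquad H_i^-(z)=1+2\hbar\sum_{n<0}H_{i,n}z^{-n-1},\\
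K_i^\pm(z)=H_i^\pm(z\pm c/2),\qquad X_i^\pm(z)=\sum_{n\in\Z}X_{i,n}^\pm z^{-n-1}.
\end{gather*}
We call $K_i^\pm$ and $X_i^\pm$ the \emph{currents}. The defining relations are
\begin{align}
&[K_i^\pm(z),K_j^\pm(y)]=0,\tag{DY1}\\
&K_i^+(z)K_j^-(y)=\frac{g_{ij}(z-y+2c)}{g_{ij}(z-y)}\,K_j^-(y)K_i^+(z),\tag{DY2}\\
&K_i^+(z)X_j^\pm(y)=g_{ij}(z-y+c_\pm)^{\pm1}X_j^\pm(y)K_i^+(z),\tag{DY3}\\
&K_i^-(z)X_j^\pm(y)=g_{ij}(y-z+c_\pm)^{\mp1}X_j^\pm(y)K_i^-(z),\tag{DY4}\\
&[X_i^+(z),X_j^-(y)]=\frac{\delta_{ij}}{2r_i\hbar}
 \big(\delta(z,y+c)K_i^+(y)-\delta(z,y-c)K_i^-(y)\big),\tag{DY5}\\
&(z-y\mp d_{ij})X_i^\pm(z)X_j^\pm(y)=(z-y\pm d_{ij})X_j^\pm(y)X_i^\pm(z),\tag{DY6}\\
&\Ser_{1-a_{ij}}(X_i^\pm,X_j^\pm)=0\qquad(i\ne j).\tag{DY7}
\end{align}
A module is \emph{restricted} if it is topologically free and the currents act as fields. It has
\emph{level} $\ell\in\C$ if $\kappa$ acts as $\ell$.
\end{de}

\begin{rem}
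This is \cite[Definition 5.1]{KL}, written with $K_i^\pm$ in place of $H_i^\pm$ and with two slips
corrected. There (DY4) is printed with $r_ia_{ji}$ but used with $r_ia_{ij}$. Also $H_{i,0}$ is declared
central. Since (DY3) gives $[H_{i,0},X_i^\pm(y)]=\pm2r_iX_i^\pm(y)$ on restricted modules, that would
force $X_i^\pm=0$ on all of them. The construction of $\VA$ in \cite{KL} does not impose it, and
neither do we.
\end{rem}

A \emph{system of currents} on $W$ consists of fields $K_i^\pm,X_i^\pm$ and an operator $\kappa$
commuting with them, subject only to
\begin{equation}\tag{DY0}
K_i^+(z)\in1+\hbar z^{-1}(\End W)[[z^{-1}]],\qquad K_i^-(z)\in1+\hbar(\End W)[[z]].
\end{equation}
A restricted module is the same as a system of currents satisfying (DY1)--(DY7).

Let $q=e^\hbar$ and let $\partial$ denote differentiation. Put $G=(q^\partial-q^{-\partial})/\partial$ and
$[n]=(q^{n\partial}-q^{-n\partial})/(q^\partial-q^{-\partial})$. Both are even in $\partial$, and $G$ is
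$2\hbar$ times an invertible operator. The fields $h_{i,\mathcal Y}$ and $x_{i,\mathcal Y}^\pm$ of
\cite{KL}, which we denote by $h_i=h_i^++h_i^-$ and $e_i^\pm$, are determined by
\begin{equation}\label{eq:change}
K_i^\pm(z)=\exp\big({\pm G}h_i^\pm(z)\big),\qquad X_i^+(z)=e_i^+(z),\qquad
X_i^-(z)=e_i^-(z+c)K_i^+(z).
\end{equation}
Here $h_i^+$ is the singular part of $h_i$ and $h_i^-$ is the regular part. These formulas give a
bijection between systems of currents and arbitrary families of fields $h_i,e_i^\pm$ commuting
with $\kappa$. Set
\[
\beta_{ij}(x)=[r_ia_{ij}]\,x^{-1},\qquad\gamma_{ij}(x)=[r_ia_{ij}][\kappa]\,x^{-2}.
\]

\begin{lem}\label{lem:log}
For a system of currents, {\rm(DY1)--(DY4)} are respectively equivalent to
\begin{gather*}
[h_i^\pm(z),h_j^\pm(y)]=0,\qquad[h_i^+(z),h_j^-(y)]=\gamma_{ij}(z-y+c),\\
[h_i^+(z),X_j^\pm(y)]=\pm\beta_{ij}(z-y+c_\pm)X_j^\pm(y),\\
[h_i^-(z),X_j^\pm(y)]=\pm\beta_{ij}(y-z+c_\pm)X_j^\pm(y).
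\end{gather*}
\end{lem}

\begin{proof}
Conjugation by $K_i^\pm(z)$ is $\exp\ad(\pm Gh_i^\pm(z))$. Take logarithms, in both currents for (DY1)
and (DY2), and use $G\beta_{ij}=\log g_{ij}$ and $G^2\gamma_{ij}(x)=\log g_{ij}(x-c)-\log g_{ij}(x+c)$.
\end{proof}

The following is \cite[Theorem 5.6]{KL}. For the quadratic relations we follow the computation there.

\begin{thm}\label{thm:presentation}
A system of currents is a restricted $\DY$-module if and only if
\begin{align}
&[h_i(z),h_j(y)]=\gamma_{ij}(z-y+c)-\gamma_{ij}(y-z+c),\tag{F1}\\
&[h_i(z),e_j^\pm(y)]=\pm\big(\beta_{ij}(z-y+c)+\beta_{ij}(y-z+c)\big)e_j^\pm(y),\tag{F2}\\
&e_i^+(z)e_j^-(y)-g_{ij}(y-z)e_j^-(y)e_i^+(z)
 =\frac{\delta_{ij}}{2r_i\hbar}\big(\delta(z,y)-\delta(z,y-2c)C_i(y)\big),\tag{F3}\\
&(z-y-d_{ij})e_i^\pm(z)e_j^\pm(y)=(z-y+d_{ij})e_j^\pm(y)e_i^\pm(z),\tag{F4}\\
&\Ser_{1-a_{ij}}(e_i^\pm,e_j^\pm)=0\qquad(i\ne j),\tag{F5}
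\end{align}
where $C_i(y)=K_i^-(y-c)K_i^+(y-c)^{-1}=\exp(-Gh_i^-(y-c))\exp(-Gh_i^+(y-c))$.
\end{thm}

\begin{proof}
Separate negative from nonnegative powers and use Lemma \ref{lem:log}. This shows that (F1) is
equivalent to (DY1) and (DY2), and that (F2) for $e^+$ is equivalent to (DY3) and (DY4) for $X^+$.
Assume these relations, and put $f_j(y)=e_j^-(y+c)=X_j^-(y)K_j^+(y)^{-1}$. Relation (F2) for $e^-$ says that
conjugation by $K_i^+(z)$ and by $K_i^-(z)$ multiplies $f_j(y)$ by $g_{ij}(z-y)^{-1}$ and by
$g_{ij}(y-z+2c)$. The same conjugations multiply $K_j^+(y)^{-1}$ by $1$ and by
$g_{ij}(y-z+2c)/g_{ij}(y-z)$. So (F2) for $e^-$ is equivalent to (DY3) and (DY4) for $X^-$.

Now assume (DY1)--(DY4). Multiplying (DY5) on the right by $K_j^+(y)^{-1}$, using (DY3), and replacing
$y$ by $y-c$ turns it into (F3). These steps are reversible. For the upper sign, (F4) and (F5) are
(DY6) and (DY7). For the lower sign, (DY3) gives
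\begin{equation}\label{eq:ff}
f_{i_1}(z_1)\cdots f_{i_n}(z_n)=\prod_{s<t}g_{i_si_t}(z_s-z_t)\cdot
X_{i_1}^-(z_1)\cdots X_{i_n}^-(z_n)\prod_sK_{i_s}^+(z_s)^{-1}.
\end{equation}
The case $n=2$ shows that (F4) is equivalent to (DY6). Assume both, and let $i\ne j$, $\nu=-a_{ij}$,
$m=\nu+1$ and $\epsilon=r_i\hbar$. Then $(f_i,f_j)$ satisfies \eqref{eq:quad} with $\epsilon$, and
$(X_i^-,X_j^-)$ satisfies it with $-\epsilon$. Passing from $-\epsilon$ to $\epsilon$ multiplies
$\omega_{aa}$ by $g_{ii}$ and $\omega_{ab}$ by $g_{ij}$. So \eqref{eq:ff} says that
$\mathcal N_\epsilon(f_i,f_j)=\mathcal N_{-\epsilon}(X_i^-,X_j^-)L^{-1}$, where
$L=K_j^+(y)\prod_sK_i^+(z_s)$. Proposition \ref{prop:serre} now gives
$\Ser_m(f_i,f_j)=\Ser_m(X_i^-,X_j^-)L^{-1}$. Hence (F5) is equivalent to (DY7).
\end{proof}

\subsection{The vacuum module $\VA$ and its modules}
Fix $\ell\in\C$. From now on $\kappa=\ell$, so $c=\ell\hbar$. Attach to each current $a$ the series
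\[
L_a=1\quad\text{if }a=X_i^+,\qquad L_a=K_i^+\quad\text{if }a\in\{X_i^-,K_i^+,K_i^-\},
\]
and put $L_\ba(z)=L_{a_1}(z_1)\cdots L_{a_n}(z_n)$ for a word $\ba$. For any system of currents,
$L_\ba(z)^{\pm1}w$ is a polynomial in the $z_s^{-1}$.

We clear the denominators in (DY2)--(DY5). For a system of currents this gives equivalent relations.
Indeed, $W$ is torsion-free, and by (DY0) the products $b(y)K_i^+(z)$ and $K_i^-(z)b(y)$ are fields for
every current $b$. So both sides of (DY2) and (DY3) take values in $W((z))((y))$, and both sides of (DY4)
in $W((y))((z))$, where the denominators are invertible. Besides Lemma \ref{lem:log}, we use only three
properties of the relations in this form.
\begin{enumerate}
\item[(a)] Each relation is the vanishing of an invariant expression.
\item[(b)] They make the currents an exchange family, with polynomials $p_{ab}$ independent of the
module. To see this, multiply (DY1) by $(z-y)^2$, (DY5) by $(z-y)^2-c^2$, and (DY3), (DY4), (DY6) by $z-y$.
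\item[(c)] All terms of a given relation have the same factors $L_a(z_s)\neq1$, up to order.
For (DY5), the only such factor is $K_j^+(y)$.
\end{enumerate}

\begin{de}
A \emph{vacuum vector} in a restricted module $W$ is a vector $w_0$ killed by $H_{i,n}$ and
$X_{i,n}^\pm$ for $i\in I$, $n\ge0$. By \eqref{eq:change}, it is equivalent to ask that $h_i(z)w_0$ and
$e_i^\pm(z)w_0$ lie in $W[[z]]$. The pair $(W,w_0)$ is a \emph{vacuum module} if moreover
$W=\DY w_0+\hbar W$. A vacuum module of level $\ell$ is \emph{universal} if, for every restricted module
of level $\ell$ with a vacuum vector $w_0'$, exactly one homomorphism sends $w_0$ to $w_0'$.
\end{de}

Let $J$ be the smallest strong left ideal of $\DY$ containing $\kappa-\ell$ and all $H_{i,n}$,
$X_{i,n}^\pm$ with $n\ge0$. Define
\[
V=\VA=\DY/J,\qquad\vac=1+J.
\]

\begin{lem}\label{lem:universal}
$(V,\vac)$ is a universal vacuum module of level $\ell$.
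\end{lem}

\begin{proof}
Since $J$ is strong, $V$ is topologically free. The vectors $v$ with $a(z)v\in V((z))$ for all currents
$a$ form a strong submodule containing $\vac$. By (b) and Lemma \ref{lem:propagate}, it is stable under
the coefficients of the currents. Being strong, it is also stable under the $H_{i,n}$. So it equals $V$,
and $V$ is restricted. The annihilator of a vacuum vector in a restricted module of level $\ell$ is a
strong left ideal containing the generators of $J$. This gives universality.
\end{proof}

A universal vacuum module is unique up to a unique isomorphism, so our notation agrees with that
of \cite{KL}.

\begin{de}
Let $\ba$ be a word of length $n\ge0$ in the $X_i^\pm$, and let $i_{n+1},\dots,i_{n'}\in I$ with $n'\ge n$.
With new formal variables $\xi_s$, put $\theta^\pm=\sum_{s=n+1}^{n'}\xi_sh_{i_s}^\pm(z_s)$. The
\emph{normal monomial} with these data is
\[
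\Psi(z_1,\dots,z_{n'})=\exp(\theta^-)\,\Phi_\ba(z_1,\dots,z_n)\,L_\ba(z_1,\dots,z_n)^{-1}\exp(\theta^+).
\]
\end{de}

On any restricted module of level $\ell$, each coefficient of $\Psi$ in $\xi$ is a field. On $V$ we have
$\Psi(z)\vac=\exp(\theta^-)\Phi_\ba(z)\vac\in V[[z,\xi]]$. The normal monomials in one variable are
\begin{equation}\label{eq:basic}
e_i^+(z),\qquad e_i^-(z+c),\qquad\exp(\xi h_i^-(z))\exp(\xi h_i^+(z))=1+\xi h_i(z)+\cdots.
\end{equation}

\begin{lem}\label{lem:span}
The coefficients of the series $\Psi(z)\vac$ span a dense submodule of $V$. So do the vectors obtained
from $\vac$ by applying coefficients of the $h_i$ and $e_i^\pm$.
\end{lem}

\begin{proof}
Since $\hbar$ divides $G$, \eqref{eq:change} shows that a closed submodule stable under the coefficients
of the $h_i$ is stable under the $H_{i,n}$. If it is also stable under the coefficients of the $e_i^\pm$,
then it is stable under the $X_{i,n}^\pm$. This gives the second claim.

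As $\ba(z)=p_\ba(z)^{-1}\Phi_\ba(z)$, the closed span in the first claim is that of the coefficients of
all $h_{j_1}^-(y_1)\cdots h_{j_k}^-(y_k)\ba(z)\vac$. By Lemma \ref{lem:log} it is stable under the
coefficients of the $h_i$ and $X_i^\pm$, so it equals $V$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:key}
For every restricted module $W$ of level $\ell$ there is a linear map $Y_W(\cdot,x):V\to\E(W)$ such that,
for all normal monomials $\Psi$,
\begin{equation}\label{eq:key}
Y_W(\Psi(z)\vac,x)=\Psi(x+z).
\end{equation}
\end{prop}

\begin{proof}
By (b), the currents on $W$ define a module $\M\subset\E(W)$ and fields $\hat a$ on it. By (a) and
Proposition \ref{prop:transfer}, these fields satisfy (DY1)--(DY7), with denominators cleared.
For a current $a$ and $\psi\in\M$ put
\[
(\tau_a(z)\psi)(x)=\psi(x)L_a(x+z)^{-1},\qquad\tilde a(z)=\tau_a(z)\hat a(z).
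\]
Each coefficient of the power series $\tau_a(z)$ is right multiplication by a field $\eta(x)$ with
$\eta(x)W\subset W[x^{-1}]$. Replacing $\psi$ by $\psi\eta$ replaces $\Theta_\ba(z,x)$ by
$\Theta_\ba(z,x)\eta(x)$. Hence $\tau_a(z)$ preserves $\M$ and commutes with every $\hat b(y)$. The
$\tau_a$ commute with each other by (DY1) on $W$. By (c), replacing each $\hat a$ by $\tilde a$ multiplies
all terms of a relation by the same operator. So the fields $\tilde a$ also satisfy (DY1)--(DY7).

Next we obtain (DY0). Clearly $\tilde K_i^\pm\equiv1$ modulo $\hbar$. Since $K_i^-(z)\psi(x)$ is a field,
\begin{equation}\label{eq:Kminus}
(\tilde K_i^-(z)\psi)(x)=K_i^-(x+z)\,\psi(x)\,K_i^+(x+z)^{-1},
\end{equation}
which is a power series in $z$. So is $\tilde a(z)1_W=a(x+z)L_a(x+z)^{-1}$ for every current $a$.
In particular, $\tilde K_i^+(z)1_W=1_W$. Thus
\[
\M_0=\{\psi\in\M\mid\tilde K_i^+(z)\psi\in\psi+z^{-1}\M[z^{-1}]\text{ for all }i\in I\}
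\]
is a strong submodule containing $1_W$. By (b) and Lemma \ref{lem:propagate}, it is stable under the
coefficients of all $\tilde a$. Therefore $\M_0$ is a restricted module of level $\ell$, and $1_W$ is a
vacuum vector.

Let $Y_W:V\to\M_0$ be the homomorphism with $\vac\mapsto1_W$. Formula \eqref{eq:hat1} with $\psi=1_W$ gives
$Y_W(\Phi_\ba(z)\vac,x)=\Phi_\ba(x+z)L_\ba(x+z)^{-1}$. Left and right multiplications commute, so taking
the logarithm of the operator \eqref{eq:Kminus} gives
\[
Y_W(h_i^-(z)v,x)=h_i^-(x+z)Y_W(v,x)+Y_W(v,x)h_i^+(x+z)\qquad(v\in V).
\]
These two formulas imply \eqref{eq:key}.
\end{proof}

For $\chi\in\{h_i,e_i^+,e_i^-\mid i\in I\}$, let $\check\chi\in V$ be the constant term of $\chi(z)\vac$.

\begin{thm}\label{thm:algebra}
The universal vacuum module $V=\VA$ has a unique structure of an $\hbar$-adic weak quantum vertex algebra
with vacuum $\vac$ such that $Y(\check h_i,x)=h_i(x)$ and $Y(\check e_i^\pm,x)=e_i^\pm(x)$ for $i\in I$.
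Every restricted $\DY$-module $W$ of level $\ell$ has a unique $V$-module structure such that
\begin{equation}\label{eq:gen}
Y_W(\check h_i,x)=h_i(x),\qquad Y_W(\check e_i^\pm,x)=e_i^\pm(x)\qquad(i\in I).
\end{equation}
\end{thm}

\begin{proof}
Take $Y_W$ from Proposition \ref{prop:key}, and let $Y=Y_V$. Formula \eqref{eq:key} gives
$Y_W(\vac,x)=1_W$ and, by \eqref{eq:basic}, also \eqref{eq:gen}. It gives
$Y(\Psi(z)\vac,x)\vac=\Psi(x+z)\vac$ as well, so $Y(v,x)\vac\in v+xV[[x]]$ for all $v$ by Lemma \ref{lem:span}.

Let $\Psi(z)$ and $\Psi'(y)$ be normal monomials in disjoint sets of variables, and let $\Psi''(z,y)$ be
obtained by concatenating their data. In $\Psi(z)\Psi'(y)$, move the exponentials of the $h_i^+$,
including $L_\ba^{-1}$, to the right, and those of the $h_i^-$ to the left. Then use
$\Phi_\ba(z)\Phi_{\ba'}(y)=\prod_{s,t}p_{a_sa'_t}(z_s-y_t)^{-1}\Phi_{\ba\ba'}(z,y)$.
By Lemma \ref{lem:log} we get
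\[
\Psi(z)\Psi'(y)=\prod_{s,t}\rho_{st}(z_s-y_t)\cdot\Psi''(z,y),
\]
where the $\rho_{st}$ are units of $\RR[[\xi,\xi']]$ that do not depend on $W$. Put $u=\Psi(z)\vac$,
$v=\Psi'(y)\vac$ and $\rho(x)=\prod_{s,t}\rho_{st}(x+z_s-y_t)$, a unit of $\RR[[z,y,\xi,\xi']]$.
The formulas below are read coefficientwise in $z,y,\xi,\xi'$. By \eqref{eq:key},
\begin{equation}\label{eq:product}
Y_W(u,x_1)Y_W(v,x_2)=\rho(x_1-x_2)\,\Psi''(x_1+z,x_2+y).
\end{equation}

\emph{Weak associativity.} Take $W=V$ in \eqref{eq:product}, apply it to $\vac$, and set $x_1=x_0$, $x_2=0$.
This gives $Y(u,x_0)v=\rho(x_0)\Psi''(x_0+z,y)\vac$. Now let $W$ be arbitrary, let $w\in W$, and put
$F(x_1,x_2)=\Psi''(x_1+z,x_2+y)w$. By \eqref{eq:key} and \eqref{eq:product},
\begin{align*}
Y_W(Y(u,x_0)v,x_2)w&=\rho(x_0)F(x_2+x_0,x_2),\\
Y_W(u,x_0+x_2)Y_W(v,x_2)w&=\rho(x_0)F(x_0+x_2,x_2).
\end{align*}
A given coefficient involves finitely many coefficients of $F$, each lying in $W((x_1,x_2))$. So the two
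right sides agree after multiplication by $(x_0+x_2)^l$ for large $l$. By Lemma \ref{lem:span},
\eqref{eq:WA} holds for all vectors of $V$.

\emph{$\SY$-locality.} Concatenating the data in the opposite order gives the same $\Psi''$, by (DY1) and
the symmetry of $\Phi$. So $Y(v,x_2)Y(u,x_1)=\rho'(x_2-x_1)\Psi''(x_1+z,x_2+y)$ for another unit $\rho'$. Hence
\begin{equation}\label{eq:braid}
Y(u,x_1)Y(v,x_2)\sim\sigma(x_2-x_1)Y(v,x_2)Y(u,x_1),\qquad\sigma(x)=\rho(-x)/\rho'(x).
\end{equation}
Each coefficient of \eqref{eq:braid} is a relation \eqref{eq:Sloc} with a finite sum. By Lemma
\ref{lem:span}, any two vectors have the form $\sum_j\hbar^ju_j$ and $\sum_k\hbar^kv_k$, with $u_j,v_k$ finite
linear combinations of such coefficients. Adding the tensors for the pairs $(u_j,v_k)$ with weights
$\hbar^{j+k}$ proves \eqref{eq:Sloc} in general.

\emph{Uniqueness.} In \eqref{eq:WA}, the series $Y_W(Y(u,x_0)v,x_2)w$ lies in $W((x_2))((x_0))$, where
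$(x_0+x_2)^l$ can be cancelled. So $Y_W(\check\chi,x)$ and $Y_W(v,x)$ determine $Y_W(\chi(z)v,x)$. By the
second claim of Lemma \ref{lem:span}, \eqref{eq:gen} determines $Y_W$. The same argument applies to $Y$.
\end{proof}

\begin{thm}\label{thm:modules}
Every $\VA$-module $(W,Y_W)$ has a unique structure of a restricted $\DY$-module of level $\ell$ such that
\eqref{eq:gen} holds. Together with Theorem \ref{thm:algebra}, this gives an isomorphism between the
category of $\VA$-modules and the category of restricted $\DY$-modules of level $\ell$.
\end{thm}

\begin{proof}
Define $h_i$ and $e_i^\pm$ on $W$ by \eqref{eq:gen}, and then a system of currents by \eqref{eq:change}. We
have to prove (DY1)--(DY7). We derive an analogue of \eqref{eq:hat2} and use it to carry the relations from
$V$ to $W$.

\emph{Step 1: the Cartan currents.} Let $v=\Psi'(y)\vac$. In \eqref{eq:braid}, take for $\Psi$ the third
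monomial in \eqref{eq:basic}. Then $\sigma=1+\xi\sigma_1+\cdots$, and the coefficient of $\xi$ at $z=0$ reads
\[
h_i(x_1)Y(v,x_2)\sim Y(v,x_2)h_i(x_1)+\sigma_1(x_2-x_1)Y(v,x_2).
\]
The last term has no negative powers of $x_1$. So \eqref{eq:iterate} gives
\[
Y_W(h_i(z)v,x)=h_i(z+x)Y_W(v,x)-Y_W(v,x)h_i^+(z+x)+Y_W(v,x)h_i^+(x+z).
\]
By Lemma \ref{lem:span} this holds for all $v\in V$. Separating negative and nonnegative powers of $z$, we get
\begin{align}
Y_W(h_i^+(z)v,x)&=[h_i^+(z+x),Y_W(v,x)],\label{eq:hplus}\\
Y_W(h_i^-(z)v,x)&=h_i^-(z+x)Y_W(v,x)+Y_W(v,x)h_i^+(x+z).\notag
\end{align}
Apply $\pm G$ in the variable $z$ and exponentiate:
\begin{equation}\label{eq:Kpm}
\begin{aligned}
Y_W(K_i^+(z)v,x)&=K_i^+(z+x)Y_W(v,x)K_i^+(z+x)^{-1},\\
Y_W(K_i^-(z)v,x)&=K_i^-(z+x)Y_W(v,x)K_i^+(x+z)^{-1}.
\end{aligned}
\end{equation}
On $V$, Lemma \ref{lem:log} gives $h_i^+(z)\check h_j=\gamma_{ij}(z+c)\vac$. So \eqref{eq:hplus} gives
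$[h_i^+(z),h_j(x)]=\gamma_{ij}(z-x+c)$ on $W$. This has no negative powers of $x$. Hence the $h_i^+$ commute
with each other on $W$, and so do the $K_i^+$.

\emph{Step 2: one current.} Let $a$ be a current and $w\in W$. For large $l$, the series $(x+z)^lL_a(x+z)w$ is a
polynomial in $x+z$, so it equals $(z+x)^lL_a(z+x)w$. We claim that for large $l$, with a bound
\emph{independent of} $v\in V$,
\begin{equation}\label{eq:twisted}
Y_W(a(z)v,x)\big((x+z)^lL_a(x+z)w\big)=(x+z)^l\,a(z+x)Y_W(v,x)w.
\end{equation}
For $a=K_i^\pm$ this follows from \eqref{eq:Kpm}.

Next let $u=\check e_i^\pm$, and let $v$ be a coefficient of some $\Psi'(y)\vac$. By \eqref{eq:basic} and
\eqref{eq:braid}, relation \eqref{eq:Sloc} holds with all $u^{(j)}=u$. So in \eqref{eq:iterate} the order of
the pole of $B_-(y,x)w$ in $y$ is at most that of $e_i^\pm(y)w$. Therefore, modulo $\hbar^N$,
\begin{equation}\label{eq:uniform}
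(x+z)^lY_W(e_i^\pm(z)v,x)w=(x+z)^le_i^\pm(z+x)Y_W(v,x)w
\end{equation}
as soon as $y^le_i^\pm(y)w\in W[[y]]$ modulo $\hbar^N$. By Lemma \ref{lem:span} this holds for all $v$, which
settles $a=X_i^+$. Modulo $\hbar^N$, $(x+z+c)^l$ divides $(x+z)^{l+N}$, so \eqref{eq:uniform} also holds with
$e_i^-(z+c)$ in place of $e_i^-(z)$ and $l+N$ in place of $l$. Apply it to the coefficients of
$K_i^+(z)v\in V[z^{-1}]$ in place of $v$, and to the finitely many coefficients of a polynomial
$(x+z)^{l'}K_i^+(x+z)w$ in place of $w$. Combined with the case $a=K_i^+$, this gives \eqref{eq:twisted} for
$X_i^-(z)=e_i^-(z+c)K_i^+(z)$.

\emph{Step 3: the relations.} Start from $v=\vac$ and apply \eqref{eq:twisted} to $a_n,\dots,a_1$ in turn.
This is allowed because $l$ is independent of $v$ and each stage involves only finitely many vectors of
$W/\hbar^NW$. For every word $\ba$ and large $l$ we obtain
\[
Y_W(\ba(z)\vac,x)\big(\pi^lL_\ba(x+z)w\big)=\pi^l\,\ba(z+x)w,\qquad\pi=\prod_s(x+z_s).
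\]
Let $R(z)=0$ be one of the defining relations. By (c) and the last sentence of Step 1, the product
$L=L_\ba$ is the same for all terms of $R$. By (a), and since $R$ vanishes on $V$,
\[
\pi^lR(z+x)w=Y_W(R(z)\vac,x)\big(\pi^lL(x+z)w\big)=0.
\]
The left side is a power series in $x$. Setting $x=0$ gives $R(z)w=0$. So $W$ is a restricted module of
level $\ell$, and this structure is unique by \eqref{eq:change}.

Both kinds of module structure are determined by the fields $h_i$ and $e_i^\pm$, so the two constructions are
mutually inverse. By \eqref{eq:change}, a linear map is a $\DY$-homomorphism exactly when it intertwines these
fields. By \eqref{eq:WA} and Lemma \ref{lem:span}, as in the uniqueness part of Theorem \ref{thm:algebra}, the
same condition characterizes $\VA$-homomorphisms.
\end{proof}

\end{document}
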